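\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\hol}{\mathcal O}
\newcommand{\sA}{\mathcal A}
\newcommand{\sB}{\mathcal B}
\newcommand{\sC}{\mathcal C}
\newcommand{\sE}{\mathcal E}
\newcommand{\sF}{\mathcal F}
\newcommand{\sK}{\mathcal K}
\newcommand{\sL}{\mathcal L}
\newcommand{\sP}{\mathcal P}
\newcommand{\sQ}{\mathcal Q}
\newcommand{\sV}{\mathcal V}
\newcommand{\sW}{\mathcal W}
\newcommand{\sY}{\mathcal Y}
\newcommand{\sZ}{\mathcal Z}
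\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\coker}{coker}

\title[Limits of hypersurface embeddings]{Generically finite limits of hypersurface embeddings and symplectic resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the morphisms $W_0\to Z_0$ of projective manifolds which deform to a hypersurface embedding, with no assumption on the canonical divisor of $W_0$.

Such a morphism is a birational contraction followed by an iterated univariate covering of normal type. The contraction is everywhere locally the product of a symplectic resolution with a smooth factor.

We deduce a criterion for finiteness, and show that symplectic singularities other than Du Val singularities do occur.
\end{abstract}
\maketitle

\section{Introduction}

A smooth limit of smooth hypersurfaces need not be a hypersurface. This is classical for plane quartics, and Horikawa \cite{Ho} analysed the phenomenon for quintic surfaces. Mori \cite{Mo} gave examples in all dimensions: for $t\neq0$ the equations $\sigma(z)=tw$, $w^m=a(z)$ define a hypersurface, and for $t=0$ they define a cyclic covering of $X=\{\sigma=0\}$.

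Catanese and Lee \cite{CL} studied arbitrary generically finite morphisms $\phi:W_0\to Z_0$ which are limits of hypersurface embeddings $W_t\subset Z_t$. Assuming that $K_{W_0}$ is ample, they proved that $X=\phi(W_0)$ is smooth and that $W_0\to X$ is a tower of coverings, each defined by a monic polynomial in a power of the normal bundle of $X$. They applied this in \cite{CL2} to moduli of hypersurfaces in Abelian varieties.

If $K_{W_0}$ is not ample, $\phi$ may contract subvarieties. The top of the tower is then a singular variety $Y$, and the method of \cite{CL} shows that its singularities are canonical \cite[Remark 3.2]{CL}. Our purpose is to remove the ampleness assumption and to find the structure of the contraction $W_0\to Y$. Two examples show what can happen.

\begin{example}\label{first}
(i) The family of quadrics $xy=z^2-t^2u^2$ in $\PP^3$ has a simultaneous resolution, whose special fibre is the contraction of $\mathbb F_2$ to the quadric cone. Multiplying by a projective manifold, we get limits of hypersurface embeddings which contract a divisor, in every dimension $n\geq2$.

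(ii) For each $k\geq2$ there is a limit of hypersurface embeddings whose image is a fourfold with singular points of the form
\begin{equation}\label{Xk}
a^2x+2aby+b^2z+(xz-y^2)^k=0 .
\end{equation}
These are the symplectic hypersurfaces of Lehn, Namikawa, Sorger and van Straten \cite{LNSS}. We construct the projective families in Section \ref{fourfolds}.
\end{example}

In both cases the contraction is, locally and up to a smooth factor, a symplectic resolution. The main theorem says that this is always so, although no $2$-form is given to start with. It also describes the exceptional divisors, and shows that the normal bundle of $X$ is numerically trivial on the singular locus of $Y$.

Two earlier results are close in spirit. Wilson \cite{Wi} showed that the K\"ahler cone of a Calabi--Yau threefold can jump under deformation only in the presence of quasi-ruled surfaces over elliptic curves. Part (C2) of our theorem is an analogue in arbitrary dimension and for arbitrary canonical class. In the opposite direction to ours, Kaledin \cite{Ka} used the symplectic form to deform a symplectic resolution to an isomorphism.

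The tower is obtained by the blow-ups of Catanese and Lee; the new part of the theorem concerns the contraction. We first flop the family along a reflection in a Weyl group, an idea familiar from \cite{Wi}, \cite{Na} and \cite{Mar}. Comparing the two families gives a first order deformation of $W_0$ which obstructs the contracted curves. Together with an identity for the second Chern character, this determines their normal bundles. We then construct a $2$-form outside codimension four, extend it, and show that its kernel splits off as a smooth factor.

Section 2 contains the statement, Section 3 the proof, and Section 4 applications and examples. We work over $\CC$.

\section{Statement of the main theorem}

We use the terminology of \cite{CL}, allowing singular varieties in the towers.

\begin{definition}
A {\bf univariate covering} of a variety $X$ is the zero scheme, in the total space of a line bundle $\sL$, of a polynomial $w^d+a_1w^{d-1}+\dots+a_d$ with $a_i\in H^0(X,\sL^i)$.

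Let $X$ be a hypersurface in a manifold, with normal bundle $N=\hol_X(X)$. An {\bf iterated univariate covering of normal type} is a sequence
$$X_k\to\dots\to X_1\to X_0=X$$
in which $X_{j+1}\to X_j$ is a univariate covering in the pull-back of $N^{m_j}$, where $m_j=\deg(X_j\to X)$. It is {\bf smooth} if all the $X_j$ are smooth.
\end{definition}

\begin{definition}
Let $T$ be a small disc with coordinate $t$. Let $\sW\to T$ and $\sZ\to T$ be smooth projective morphisms with connected fibres of dimensions $n$ and $n+1$. A $T$-morphism $\Phi:\sW\to\sZ$ is a {\bf 1-parameter deformation to hypersurface embedding} if $\Phi_t$ is an embedding for $t\neq0$ and $\Phi_0$ is generically finite onto its image.
\end{definition}

We write $W=W_0$, $Z=Z_0$, $\phi=\Phi_0$, $X=\phi(W)$ and $\Sigma=\Phi(\sW)$. The special fibre of $\Sigma$ is $mX$, where $m=\deg(W\to X)$.

\begin{definition}
A {\bf symplectic resolution} of a normal germ $Y'$ is a projective resolution $W'\to Y'$ such that $W'$ carries a closed, everywhere nondegenerate holomorphic $2$-form. In particular $Y'$ is then a symplectic singularity in the sense of \cite{Be}.
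\end{definition}

\begin{theorem}\label{MT}
Let $\Phi:\sW\to\sZ$ be any 1-parameter deformation to hypersurface embedding, and let $W\xrightarrow{\pi}Y\to X$ be the Stein factorization of $\phi$.

{\rm (A)} The morphism $Y\to X$ is an iterated univariate covering of normal type, all of whose members are normal, and $\pi$ is a crepant resolution. If $\phi$ is finite, then $W=Y$ and the covering is smooth.

{\rm (B)} Over a suitable analytic neighbourhood of any point of $Y$, the morphism $\pi$ is isomorphic to
$$\pi'\times\mathrm{id}:W'\times\Delta\to Y'\times\Delta,$$
where $\Delta$ is a polydisc and $\pi'$ is a symplectic resolution of a complete intersection germ. Either factor may be a point.

{\rm (C)} Suppose that $\phi$ is not finite. Then:

{\rm (C1)} $\Sing Y$ has pure codimension $2$. Outside a closed subset of codimension at least $4$ in $Y$, the singularities are products of a Du Val singularity with a polydisc.

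{\rm (C2)} The exceptional set of $\pi$ is a divisor. Each of its components is the birational image, under an immersion, of a $\PP^1$-bundle over a projective manifold $M$. The fibres of this bundle are contracted by $\pi$, the induced map $M\to Y$ is generically finite onto a component of $\Sing Y$, and $K_M$ is the pull-back of $K_Y$.

{\rm (C3)} The pull-back of $N$ has degree zero on every curve in $\Sing Y$.
\end{theorem}

\begin{remark}
(i) If $K_W$ is ample, the crepant morphism $\pi$ is an isomorphism, and we recover the smooth tower of \cite[Theorem 2.4]{CL}. That theorem also asserts that the tower is normally induced, i.e., that its coefficients extend from $X$ to $Z$. We omit this assertion because it can fail when $\sZ$ is not a product; see Section \ref{induced}.

(ii) Theorem \ref{MT} gives necessary conditions. Sufficient conditions for finite $\phi$ are given in part (B) of \cite[Theorem 2.4]{CL}. We do not prove a global converse for non-finite $\phi$, nor do we list the germs $Y'$ that occur.
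\end{remark}

\section{Auxiliary results and proof of the main theorem}

We shrink $T$ whenever necessary, and fix a relatively ample line bundle $L$ on $\sW$. Let $\sY$ be the normalization of $\Sigma$, with special fibre $Y$, and let $\Pi:\sW\to\sY$ and $\pi:W\to Y$ be the induced maps. Lemma \ref{crepant} will show that this agrees with the notation of the theorem.

The first two lemmas adapt arguments of \cite[Section 3]{CL}. We give the proofs since $X$ may now be singular.

\begin{lemma}\label{tower}
The space $\sY$ is a local complete intersection. Its special fibre $Y$ is reduced and irreducible, and is an iterated univariate covering of $X$ of normal type.
\end{lemma}

\begin{proof}
Starting with $\sZ^0=\sZ$, we construct local complete intersections $\sZ^j\to\sZ$, flat over $T$ and equal to $\sZ$ for $t\neq0$, with the following properties.
\begin{itemize}
\item $\Phi$ lifts to $\sZ^j$, and its image $\Sigma^j$ is a Cartier divisor, finite over $\Sigma$.
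\item The reduced image $X_j$ of $W$ is a Cartier divisor in the special fibre, with normal bundle $N^{m_j}$, where $m_j=\deg(X_j\to X)$.
\item The special fibre of $\Sigma^j$ is $r_jX_j$, where $r_j=m/m_j$.
\end{itemize}

Suppose $r=r_j>1$, and let $I=(\sigma,t)$ be the ideal of $X_j$ locally in $\sZ^j$. Let $\sZ^{j+1}$ be the chart $\sigma=tw$ of the blow-up of $I$. Since $\sigma$ vanishes on $W$, the map $\Phi$ lifts to it. Its special fibre is a torsor under $N^{m_j}$ over $X_j$.

Near a general point of $X_j$ the divisor $\Sigma^j$ consists of $r$ smooth branches $\sigma=t\varphi_i$, one for each preimage in $W$. So its equation $G$ lies in $I^r$ there. The sheaves $I^l/I^{l+1}$ are locally free on the reduced space $X_j$, hence $G\in I^r$ everywhere. Thus $G/t^r$ is a polynomial of degree $r$ in $w$ whose leading coefficient is a unit. It defines $\Sigma^{j+1}$, which is therefore finite over $\Sigma^j$.

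For $t=0$ we get a monic polynomial $P$ on the torsor, and the barycentre of its roots identifies the torsor with $N^{m_j}$. The zero set of $P$ is the irreducible variety $X_{j+1}$. Hence $P=Q^{r/d}$ over $\CC(X_j)$, with $Q$ monic and irreducible of some degree $d$. The coefficients of $Q$ are polynomials with rational coefficients in those of $P$, so they are regular. The scheme $\{Q=0\}$ is flat over $X_j$ and generically reduced, hence equals $X_{j+1}$. Its normal bundle is $N^{dm_j}$, which completes the step.

If $r_j>1$, then $\sigma/t\notin\hol_{\Sigma^j}$. So the $\hol_{\Sigma^j}$ form, at each point of $X$, a strictly increasing chain of submodules of the finite $\hol_\Sigma$-module $\hol_\sY$. We must therefore reach $r_j=1$. Then $\Sigma^j$ is a local complete intersection which is smooth in codimension one, so $\Sigma^j=\sY$.
\end{proof}

\begin{lemma}\label{crepant}
The morphism $\Pi$ is small and crepant, $R\Pi_*\hol_\sW=\hol_\sY$ and $R\pi_*\hol_W=\hol_Y$. Part {\rm (A)} of Theorem \ref{MT} holds.
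\end{lemma}

\begin{proof}
The exceptional set of $\Pi$ is a proper subset of $W$. So $\Pi$ is small and $K_\sW=\Pi^*K_\sY$. Grauert--Riemenschneider vanishing gives the first equality, and reduction modulo $t$ gives the second. Hence $Y$ is normal, and $\pi$ is crepant by adjunction. Normality and smoothness descend along the faithfully flat maps $Y\to X_j$.
\end{proof}

For $y\in Y$ we write $F=F_y$ for the reduced fibre of $\pi$. ``Near $F$'' means over a sufficiently small Stein neighbourhood of $y$. By the exponential sequence, germs of line bundles near $F$ are classified by $H^2(F,\mathbb Z)$, both on $W$ and on $\sW$. In particular they extend uniquely from $W$ to $\sW$.

Since $Y$ has canonical singularities, there is a Zariski open set $Y^1$, with complement of codimension at least $3$, whose singular points have neighbourhoods $R\times\Delta$ with $R$ a Du Val singularity \cite{Re}. Over such a chart $W=\tilde R\times\Delta$, where $\tilde R$ is the minimal resolution. We write $s=(s_1,\dots,s_{n-2})$ for the coordinates on $\Delta$, $ds$ for their volume form, and $\omega_0$ for a generator of $K_R$.

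The exceptional curves of $\tilde R$ are the simple roots, of square $-2$, of a root system in $\fh=H^2(\tilde R,\CC)$. Let $S$ be a codimension $2$ component of $\Sing Y$. The monodromy along $S^1=S\cap Y^1$ permutes the simple roots, and its orbits correspond to the exceptional divisors which dominate $S$.

The next proof uses parafactoriality as in \cite[Section 4]{LNSS}.

\begin{lemma}\label{factorial}
Every exceptional divisor $E$ of $\pi$ has image of codimension $2$. There are positive rational numbers $c_E$ such that $-\sum c_EE$ is $\pi$-ample. Hence the exceptional set is a divisor, and $\Sing Y$ has pure codimension $2$.
\end{lemma}

\begin{proof}
We claim that a line bundle on $W$ of degree zero on all contracted curves over $Y^1$ is trivial near every fibre $F$. Extend it to $\sW$ near $F$. Since $\Pi$ is small, its direct image is reflexive. This direct image is invertible outside $Y\setminus Y^1$, which has codimension at least $4$ in $\sY$. Complete intersection local rings of dimension at least $4$ are parafactorial \cite[XI, 3.13]{SGA}, so it is invertible. The claim follows.

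If $\pi(E)$ had codimension at least $3$, the claim would show that $E$ is, locally over $Y$, the zero set of a function from $Y$. This is absurd.

In a chart there are unique positive rational numbers $c_\alpha$ such that $L+\sum c_\alpha\alpha$ is orthogonal to all simple roots $\alpha$. They are invariant under monodromy, so they define numbers $c_E$. Now apply the claim to a multiple of $L+\sum c_EE$. Every contracted curve is then negative on some $E$, and so lies in it. Finally, a crepant resolution is an isomorphism exactly over the smooth locus.
\end{proof}

We recall the simultaneous resolution of Du Val singularities; see \cite{BW}, \cite{Pi}, \cite{Sl}. The semiuniversal deformation of $\tilde R$ has base $(\fh,0)$, where $H^1(T_{\tilde R})$ is identified with $\fh$ by contraction with $\omega_0$. The fibre over $\lambda$ contains compact curves if and only if $\lambda$ is orthogonal to a root. Contracting these curves gives the pull-back of the semiuniversal deformation of $R$, whose base is the quotient of $\fh$ by the Weyl group. Thus, for $w$ in the Weyl group, classifying maps $\lambda$ and $w\lambda$ give two simultaneous resolutions of the same deformation of $R$. When this deformation is a smoothing, strict transform acts on classes of line bundles by $w$.

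In particular $R^1\pi_*T_W=\fh\otimes\hol_\Delta$ in a chart.

\begin{lemma}\label{kappa}
Let $E$ be an exceptional divisor and $S=\pi(E)$. There exist
\begin{itemize}
\item a monodromy invariant root $\gamma$ with $\gamma\cdot\alpha\neq0$ for the simple roots $\alpha$ belonging to $E$, and
\item a class $\kappa\in H^1(W,T_W)$ whose image in each chart along $S^1$ is $u(s)\gamma$, with $u\not\equiv0$.
\end{itemize}
\end{lemma}

\begin{proof}
Take the smallest connected subdiagram containing the orbit of $\alpha$, and let $\gamma$ be the sum of its vertices. This is an invariant root. Either $\gamma=\alpha$ or $\alpha$ is an end of the subdiagram, so $\gamma\cdot\alpha\neq0$. Let $D$ be the sum of exceptional divisors over $S$ corresponding to $\gamma$, and let $s_\gamma(x)=x+(x\cdot\gamma)\gamma$ be the reflection.

\emph{Step 1: the flop.} Locally over $\sY$, extend $L\otimes\hol_W((L\cdot\gamma)D)$ to a line bundle $L'$ on $\sW$. Its class in the charts along $S^1$ is $s_\gamma L$.

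The relative log canonical algebra of a klt pair with rational boundary, for a projective morphism of complex spaces, is locally finitely generated; this is \cite[Theorem 1.18]{Fu}, the analytic form of \cite{BCHM}. Apply it to $(\sW,\varepsilon D')$ with $D'\in|L'|$ and $\varepsilon$ small. Since $K_\sW$ is trivial over $\sY$, we obtain a normal space
$$\sW^+=\operatorname{Proj}\bigoplus_{l}\Pi_*L'^{\,l},$$
small over $\sY$, on which the transform of $L'$ is a relatively ample $\QQ$-line bundle (cf. \cite[Lemma 6.2]{KM}). These local spaces glue, because $L'$ is locally unique.

In a chart along $S^1$, extend the functions $s_i$ to $\sY$. Then $\sW\to\Delta\times T$ is induced by a map $\lambda(s,t)\in\fh$ with $\lambda(s,0)=0$. The resolution induced by $s_\gamma\lambda$ gives $L'$ the ample class $L$, so it is $\sW^+$. At the other points of $Y^1$ we have $\sW^+=\sW$. Thus the special fibre $W^+$ coincides with $W$ over $Y^1$.

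\emph{Step 2: $W^+=W$.} The pair $(\sW^+,W^+)$ is crepant to $(\sW,W)$ and isomorphic to it in codimension one. So it is plt, and $W^+$ is normal \cite[Proposition 5.51]{KM}. By adjunction $W^+\to Y$ is crepant, so its exceptional divisors also appear on $W$. By Lemma \ref{factorial}, the preimage of $Y\setminus Y^1$ has codimension at least $2$ in both $W$ and $W^+$.

Locally over $Y$, compare a Cartier multiple of the transform of $L'$ on $W^+$ with the same multiple of $L$ on $W$. Over $Y^1$ they have the same degrees on contracted curves, so they differ by a line bundle from $Y^1$. This bundle is trivial on the smooth locus, hence trivial. The two relatively ample bundles therefore have the same section algebras, and $W^+=W$. In particular $\sW^+\to T$ is a second smooth deformation of $W$.

\emph{Step 3: comparison.} The function $\lambda\cdot\gamma$ is not identically zero, since $\Pi$ is an isomorphism for $t\neq0$. Let $a\geq1$ be the largest integer such that $t^a$ divides it in all charts along $S^1$. Then $s_\gamma\lambda\equiv\lambda$ modulo $t^a$. So over $Y^1$ the two deformations are isomorphic modulo $t^a$, by a unique isomorphism compatible with the maps to $\sY$. By Hartogs' theorem this isomorphism extends over all of $W$.

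The two deformations modulo $t^{a+1}$ therefore differ by a class $\kappa\in H^1(W,T_W)$. In a chart this class is
$$t^{-a}(s_\gamma\lambda-\lambda)|_{t=0}=u\gamma,\qquad u=t^{-a}(\lambda\cdot\gamma)|_{t=0}.$$
We have $u\not\equiv0$ in one chart, hence in all, since $S^1$ is connected.
\end{proof}

Let $M=M_E$ be the closure, in the moduli space of stable maps of genus $0$ to $W$, of the family of irreducible contracted curves of $E$ over $Y^1$. It has dimension $n-2$ and is generically finite over $S$. We call its members, for all $E$, \emph{lines}. The next proposition is where we use the compactness of $W$.

\begin{proposition}\label{lines}
Every line is an immersion of $\PP^1$, along which
$$T_W\cong\hol(2)\oplus\hol^{n-2}\oplus\hol(-2).$$
The variety $M$ is smooth, and the universal $\PP^1$-bundle $q:\sC\to M$ is immersed in $W$ with normal bundle $K_{\sC/M}$. Moreover $K_M\otimes K_Y^{-1}$ has a nowhere vanishing section, which is the pull-back of a section $\eta$ of $K_{S^1}\otimes K_Y^{-1}$.
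\end{proposition}

\begin{proof}
We may assume $n\geq3$. Join a given point of $M$ to a general one by a curve. After a base change we obtain a smooth projective surface $P$, a fibration $q:P\to B$ of genus $0$ with reduced nodal fibres, and a map $f:P\to W$ which induces this family of stable maps. Put $K=K_{P/B}$.

Let $A$ be an effective vertical divisor whose support contains no whole fibre. Then
\begin{equation}\label{square}
(K-A)^2\leq0,
\end{equation}
and the inequality is strict if some fibre has two components outside $A$. Indeed, keep one component outside $A$ in each fibre and contract the others, obtaining a $\PP^1$-bundle $P_0$. Then $K=K_{P_0/B}+\Theta$, where $\Theta$ contains every contracted curve. Since $K_{P_0/B}^2=0$, we have $(K-A)^2=(\Theta-A)^2$, and the contracted curves span a negative definite lattice.

For $t\neq0$ we have $\operatorname{ch}(T_{W_t})=\Phi_t^*(\operatorname{ch}(T_{Z_t})-e^{[\Sigma_t]})$. By topological triviality this holds also for $t=0$. As $\phi f$ factors through the curve $B$, we get $\operatorname{ch}_2(f^*T_W)=0$.

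On the generic fibre $f^*T_W$ has the splitting stated in the proposition. Saturating a flag of summands gives a filtration of $f^*T_W$ with quotients $I_i\otimes\sL_i$, $i=1,\dots,n$. Here the $I_i$ are ideals of finite colength, and the line bundles $\sL_i$ have degrees $2,0,\dots,0,-2$ on the general fibre. Thus
\begin{equation}\label{sum}
0=\sum_{i=1}^n\Big(\tfrac12\sL_i^2-\operatorname{length}(\hol_P/I_i)\Big).
\end{equation}
We show that $\sL_i^2\leq0$ for every $i$.
\begin{itemize}
\item The bundle $\sL_1$ is the saturation of $df:K^{-1}\to f^*T_W$. So $\sL_1=K^{-1}(A)$, where $A\geq0$ consists of curves contracted by $f$, and \eqref{square} applies.
\item For $1<i<n$ the bundle $\sL_i$ is represented by a vertical divisor.
\item Write $\sL_n=K(-A')\otimes q^*\sB$ with $A'$ as in \eqref{square}. The map $f^*T_W\to K\otimes q^*\sB$ sends $\kappa$ to a section of $R^1q_*K\otimes\sB=\sB$. This section is nonzero because $u\,(\gamma\cdot\alpha)\neq0$ at a general point. So $\deg\sB\geq0$, and $\sL_n^2=(K-A')^2-4\deg\sB\leq0$.
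\end{itemize}

By \eqref{sum}, all the $\sL_i^2$ and all the lengths vanish. From $\sL_1^2=0$ we see that each fibre has only one component not contracted by $f$. We may therefore replace $P$ by a $\PP^1$-bundle and repeat the computation. Now $A=A'=0$, the filtration is by subbundles, and $\deg\sB=0$. So $f$ is an immersion on each fibre, and $f^*T_W$ has the stated splitting there. The section of $\sB$ has no zeros, so $\kappa$ has nonzero image in $H^1(\hol(-2))$ on every line.

An immersion of $\PP^1$ is birational onto its image, so lines have no automorphisms. The tangent space to the moduli space at a line is the space of sections of its normal bundle, which has dimension $n-2$. Hence $M$ is a smooth connected component of the moduli space. These sections are independent at every point of the line, so $\sC\to W$ is an immersion. Its normal bundle is
$$\nu=K_{\sC/M}\otimes q^*(K_M\otimes K_Y^{-1}).$$
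The class $\kappa$ gives a nowhere vanishing section of $R^1q_*\nu=K_M\otimes K_Y^{-1}$. On the sheet of $M$ given by a root $\alpha$ over a chart, this section is $(\gamma\cdot\alpha)\,u\,ds/(\omega_0\wedge ds)$, up to a universal constant. Since $\gamma\cdot\alpha$ is the same on all sheets, the section descends to $S^1$.
\end{proof}

Let $S^\nu$ be the normalization of $S$. Let $Y^\circ\subset Y$ be the complement of the images of $\Sing S^\nu$, for all components $S$. Then $Y\setminus Y^\circ$ has codimension at least $4$, and its preimage in $W$ has codimension at least $2$.

\begin{lemma}\label{product}
The section $\eta$ extends without zeros to the smooth locus of $S^\nu$. Every singular point $y$ of $Y^\circ$ has a neighbourhood $R\times\Delta$ with $R$ a Du Val singularity.
\end{lemma}

\begin{proof}
Suppose that $\eta$ has order $o$ along a prime divisor of $S^\nu$, and that a divisor of $M$ dominates it with ramification index $e$. Then $eo+e-1=0$, so $o=0$. This proves the first assertion. Since the pull-back of $\eta$ has no zeros, $M\to S^\nu$ is \'etale over the smooth locus.

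Hence $F_y$ is a finite union of distinct lines $C_i$. They are smooth, because $R^1\pi_*\hol_W=0$ and $\dim F_y=1$. Near $F_y$ each $C_i$ sweeps out a smooth divisor $E_i$ with $E_i\cap F_y=C_i$. It is a $\PP^1$-bundle over a germ $M_i$, which maps isomorphically to the normalization of a branch of $\Sing Y$.

If $C_i$ meets $C_j$ and $i\neq j$, then $E_i\cdot C_j>0$, so every line of $E_j$ meets $E_i$. As $F_y$ is connected, all the $E_i$ lie over the same branch. A general fibre over this branch consists of one line from each $E_i$. So $(E_i\cdot C_j)$ is the intersection matrix of a Du Val singularity.

We now use Laufer's computation sequence. Put $D_1=E_1$, and $D_{l+1}=D_l+E_i$ whenever $D_l\cdot C_i>0$. The $D_l$ are positive roots, so $D_l\cdot C_i=1$ at each step, and the process ends with a divisor $D$ such that $-D$ is $\pi$-nef. Each $\hol_{E_i}(-D_l)$ has degree $-1$ on the lines, hence $\pi_*\hol_D=\pi_*\hol_{E_1}=\hol_{M_1}$. By Kawamata--Viehweg vanishing $R^1\pi_*\hol_W(-D)=0$, so $\hol_Y\to\hol_{M_1}$ is surjective.

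Lift coordinates on $M_1$ to functions $s_1,\dots,s_{n-2}$ on $Y$. They are coordinates on every $M_i$, so $s\circ\pi$ is a submersion along $F_y$. It is a deformation of the minimal resolution of a Du Val singularity in which all exceptional curves persist. Its classifying map to $\fh$ is therefore zero, and the family is trivial.
\end{proof}

\begin{lemma}\label{chains}
Any two points of a fibre $F$ are joined by a chain of lines.
\end{lemma}

\begin{proof}
The fibres of a resolution of a klt variety are rationally chain connected \cite{HM}. So it suffices to join the points on the image of a nonconstant map $h:\PP^1\to F$. We use induction on $\deg h^*L$.

By Lemma \ref{factorial}, $\deg h^*\hol(E)<0$ for some $E$. The scheme $\PP^1\times_W\sC$ is finite and unramified over $\PP^1$. It is thus a disjoint union of a finite scheme and of sections, which are the lifts $\tilde h:\PP^1\to\sC$ of $h$. Since $E$ is locally the sum of its smooth branches, $\deg h^*\hol(E)$ is the length of the finite scheme plus $\sum\deg\tilde h^*K_{\sC/M}$. So some lift has $\deg\tilde h^*K_{\sC/M}<0$.

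Pull back $\sC$ by $q\tilde h$. We get a Hirzebruch surface mapping to $F$, on which $\tilde h$ defines a section $\Gamma$ with $\Gamma^2>0$. If $\Gamma_0$ is a minimal section, then $\Gamma-\Gamma_0$ is numerically a positive multiple of a fibre. Hence $\Gamma_0$ has smaller $L$-degree than $\Gamma$. Every point of $\Gamma$ is joined to $\Gamma_0$ by a line, and we conclude by induction.
\end{proof}

From now on we fix $y\in\Sing Y$ and a small Stein neighbourhood $U$ of $y$, and put $U^\circ=U\cap Y^\circ$. We let $S$ denote a branch of $\Sing Y$ at $y$. Then $S^\circ=S\cap U^\circ$ is a connected manifold.

\begin{lemma}\label{ambient}
There are a complex space $V$ of dimension $n+1$ and a function $g$ on $V$ such that $U=\{g=0\}$ and $V$ is smooth along $S^\circ$.
\end{lemma}

\begin{proof}
Let $A_j\subset S^\circ$ be the analytic set of points which map into $\Sing X_j$. We claim that $A_j$ is either empty or all of $S^\circ$.

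Otherwise take $y'\in A_j$, with image $x$. The map of germs $(Y,y')\to(X_j,x)$ is finite and flat, so $\Sing X_j$ is the image of $A_j$ near $x$. It thus has codimension at least $3$. For a local complete intersection this implies that $\Omega^1_{X_j}$ is reflexive \cite[Section 9]{Ku}. By Lemma \ref{product} there is a finite surjection $\rho:(\CC^n,0)\to(X_j,x)$. The trace, defined on the smooth locus and extended by reflexivity, makes $\Omega^1_{X_j}$ a direct summand of $\rho_*\Omega^1_{\CC^n}$. So $\Omega^1_{X_j}$ is maximal Cohen--Macaulay at $x$. It has finite projective dimension, hence it is free. Then $x$ is a smooth point, a contradiction.

By Lemma \ref{tower}, $U$ is defined by equations $f_0=\dots=f_k=0$, where $f_i$ depends only on $z,w_1,\dots,w_i$ and $f_0,\dots,f_i$ define $X_i$. Let $j$ be the first index with $A_j=S^\circ$. At a point of $S^\circ$ the embedding dimension of $Y$ is $n+1$, so the $df_i$ satisfy exactly one linear relation. Since $df_0,\dots,df_{j-1}$ are independent and $df_0,\dots,df_j$ are not, this relation involves $df_j$. We take $V=\{f_i=0,\ i\neq j\}$ and $g=f_j$.
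\end{proof}

\begin{proposition}\label{form}
Near $F=F_y$ there is an exact holomorphic $2$-form $\omega$ on $W$ with the following property: the pull-back of $\omega:T_W\to\Omega^1_W$ to any line has kernel and cokernel which are trivial vector bundles.
\end{proposition}

\begin{proof}
Since $Y$ is a normal local complete intersection, $\Omega^1_Y$ is torsion free \cite[Section 9]{Ku}. Let $\Omega_Y^{[1]}$ be its double dual, and put $\sP=\Omega_Y^{[1]}/\Omega^1_Y$. Vector fields on $Y$ act on $\sP$ by Lie derivative.

\emph{Step 1: local Liouville forms.} Fix a branch $S$, with $V$ and $g$ as above. At each point of $S^\circ$ there are coordinates $(x_1,x_2,x_3,s)$ on $V$ in which $g=g_0(x)$, a fixed weighted homogeneous Du Val polynomial; a unit factor is absorbed by rescaling the $x_i$. Let $e$ be the Euler field with $e(g_0)=g_0$, and take $\omega_0=dx_1\wedge dx_2\wedge dx_3/dg_0$. This form has weight $\mu>0$. The reflexive form $\theta_0=\mu^{-1}\iota_e\omega_0$ satisfies $d\theta_0=\omega_0$, and it is holomorphic on the minimal resolution.

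The partial derivatives of $g_0$ form a regular sequence. So a vector field $v$ on $V$ with $v(g)=0$ is a combination of the $\partial/\partial s_i$ and of the three Koszul fields $\xi_i$, and on $Y$ we have $\iota_{\xi_i}\omega_0=\pm dx_i$. By Cartan's formula $v$ kills the class $[\theta_0]\in\sP$.

Let $(x',s')$ be another such chart. We claim that $[\theta_0']=c[\theta_0]$ with $c$ locally constant. In the first chart $\sP=P_0\otimes_\CC\hol_\Delta$, where $P_0=\Omega_R^{[1]}/\Omega^1_R$ is finite dimensional and graded. The $\partial/\partial s_i$ kill $g$, hence $[\theta_0']$, so $[\theta_0']\in P_0$. The field $e-e'$ also kills $g$, so $[\theta'_0]$ has weight $\mu$. A reflexive $1$-form $\vartheta$ of weight $\mu$ on $R$ satisfies $d\vartheta=c\,\omega_0$ for a constant $c$, and then
$$\mu\vartheta=c\,\iota_e\omega_0+d(\iota_e\vartheta).$$
This proves the claim.

\emph{Step 2: gluing.} It follows that $\omega_0'-c\,\omega_0$ is a K\"ahler $2$-form. On a slice $s=\mathrm{const}$, the map $\psi:x\mapsto x'$ is an automorphism of $(\CC^3,0)$ preserving $g_0$. K\"ahler $2$-forms on $R$ lie in $\fm_R\,\omega_0$, so $c=\det d\psi(0)$.

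The period of $dx_1\wedge dx_2\wedge dx_3/dg_0$ over a cycle $\delta$ in the Milnor fibre $\{g_0=\tau\}$ is $\ell(\delta)\tau^\mu$, where $\ell$ is a nonzero linear form \cite{Mal}. Comparing leading terms gives $\ell\circ\psi_*=c\,\ell$. The Milnor lattice is definite, so its isometry group has finite order $d$. Hence $c^d=1$.

Write $\eta=b(s)\,ds/(\omega_0\wedge ds)$ in each chart. By Lemma \ref{product} the function $b$ has no zeros, and on overlaps $b'=cb$. So $b^d$ is a unit on $S^\circ$. It extends to a unit on the normalization of $S$, since the complement of $S^\circ$ has codimension at least $2$. After shrinking $U$ this unit has a $d$-th root $b_0$. The ratios $b_0/b$ are locally constant, and the classes $(b_0/b)[\theta_0]$ glue along $S^\circ$. Doing this for each branch, we obtain a section of $\sP$ over $U^\circ$.

\emph{Step 3: extension.} Since $U$ is Cohen--Macaulay and $U\setminus U^\circ$ has codimension at least $4$, we have $H^i(U^\circ,\hol)=0$ for $i=1,2$ \cite{Sch}. The conormal sequence is a free resolution of $\Omega^1_Y$ of length one, so $H^1(U^\circ,\Omega_Y^1)=0$. Our section therefore lifts to a reflexive $1$-form $\theta$ on $U^\circ$. It is holomorphic on $\pi^{-1}(U^\circ)$, and extends to $\pi^{-1}(U)$ by Hartogs' theorem. Put $\omega=d\theta$. In each chart, $\omega$ is a nonzero constant multiple of $\omega_0$ plus a K\"ahler form from $Y$.

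\emph{Step 4: restriction to lines.} Consider the immersion $\sC\to W$ over $U$. For reasons of degree, $\omega$ pairs $T_{\sC/M}$ trivially with $T_\sC$. So it induces a map $T_{\sC/M}\otimes\nu\to\hol_\sC$. By Proposition \ref{lines} the source is trivial, so this map is a function $\epsilon$ on the part of $M$ over $U$.

K\"ahler forms from $Y$ are killed by tangent vectors to lines, so $\epsilon$ has no zeros over $U^\circ$. Now $\epsilon$ descends to the Stein factorization of $M\to Y$. This space is normal of dimension $n-2$, and its part over $U\setminus U^\circ$ has codimension at least $2$. Hence $\epsilon$ has no zeros at all.

On any line, $\omega:T_W\to\Omega^1_W$ respects the Harder--Narasimhan filtrations. We have just shown that it is an isomorphism on the graded pieces of degrees $2$ and $-2$. Its kernel and cokernel are therefore those of a map $\hol^{n-2}\to\hol^{n-2}$.
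\end{proof}

The last lemma is a variant, for two-term complexes, of the descent theorem for numerically flat bundles in \cite{GKPT}. Cohomology is taken on the germ of $W$ along $F$.

\begin{lemma}\label{descent}
Let $\sA=[\sA^{-1}\xrightarrow{a}\sA^0]$ be a complex of vector bundles near $F$. Suppose that the pull-back of $a$ to each line in $F$ has kernel and cokernel which are trivial vector bundles. Then $a$ has constant rank on $F$, and $\mathbb H^0(W,\sA)\to\coker a(x)$ is surjective for every $x\in F$. A class whose value is zero at one point of $F$ has value zero at all points.
\end{lemma}

\begin{proof}
By Lemma \ref{chains} the rank is constant on $F$. Let $\sK$ and $\sQ$ be the kernel and cokernel bundles on $F$, and let $r$ be the rank of $\sQ$. By the same lemma, a section of $\sQ$ which vanishes at one point vanishes everywhere. It remains to show that the image of $\mathbb H^0(W,\sA)$ in $H^0(F,\sQ)$ has dimension at least $r$.

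First, $\sK$ and $\sQ$ are numerically flat, i.e., nef with nef duals. Indeed, the chains of $l$ lines starting at a fixed point form a projective scheme, and for $l$ large their end points cover $F$. So any curve in $F$ is dominated by a smooth projective curve $B$ carrying a family of such chains. This is a sequence of $\PP^1$-bundles over $B$, each with two sections. On each of them $\sK$ and $\sQ$ are pull-backs from $B$, so they have isomorphic restrictions to the two sections. The first section maps to a point. Hence $\sK$ and $\sQ$ become trivial on $B$.

Let $\fm$ be the ideal of $y$. Take a projective log resolution $\rho:\hat W\to W$ of $\fm\hol_W$ and of the exceptional divisor of $\pi$, and write $\fm\hol_{\hat W}=\hol(-G)$. By Lemma \ref{factorial} there is an effective exceptional $\QQ$-divisor $H$ with $\lfloor H\rfloor=0$ and $-H$ ample over $Y$. Perturb its coefficients so that, as $c\geq0$ grows, $\lfloor cG+H\rfloor$ increases by one prime divisor at a time. Let $D_0>D_1>\cdots$ be the successive values of
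$$K_{\hat W/W}-\lfloor cG+H\rfloor .$$
Each $G_i=D_i-D_{i+1}$ is a smooth projective variety mapping to $F$. If $c$ is the value at which this jump occurs, then
$$D_i|_{G_i}\equiv K_{G_i}+\{cG+H\}|_{G_i}+(-cG-H)|_{G_i}.$$
The second term is a klt boundary and the third is ample.

Let $\sF$ be a numerically flat bundle on $G_i$. Kawamata--Viehweg vanishing on $\PP(\sF)$ gives $H^p(G_i,\sF(D_i))=0$ for $p>0$. The Chern classes of $\sF$ vanish in rational cohomology \cite{DPS}, so Riemann--Roch gives
\begin{equation}\label{RR}
h^0(G_i,\sF(D_i))=\operatorname{rk}\sF\cdot h^0(G_i,\hol(D_i)).
\end{equation}
Applying the vanishing to $\sK$ and $\sQ$, we find
$$\mathbb H^0(G_i,\sA(D_i))=H^0(G_i,\sQ(D_i)),\qquad\mathbb H^p(G_i,\sA(D_i))=0\quad(p>0).$$
The subsheaves $\hol(D_l)\subset\hol(D_i)$, $l\geq i$, are cofinal with the $\fm$-adic filtration. So the theorem on formal functions gives $\mathbb H^1(\hat W,\sA(D_i))=0$ for all $i$. Consequently the maps
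\begin{equation}\label{onto}
\mathbb H^0(\hat W,\sA(D_i))\to H^0(G_i,\sQ(D_i))
\end{equation}
are surjective.

Take the last $i$ with $D_i\geq0$. Then $D_i$ is $\rho$-exceptional and does not contain $G_i$. By \eqref{RR} the target of \eqref{onto} has dimension at least $r$. Relative Kawamata--Viehweg vanishing gives $R\rho_*\hol(D_i)=\hol_W$. So the source of \eqref{onto} is $\mathbb H^0(W,\sA)$, and the map factors through $H^0(F,\sQ)$. This gives the required bound.
\end{proof}

\noindent{\bf Proof of Theorem \ref{MT}.}

Part (A) is Lemma \ref{crepant}. Parts (C1) and (C2) follow from Lemma \ref{factorial}, Proposition \ref{lines} and Lemma \ref{product}.

For (C3), the self-intersection formula $\Phi_t^*\Phi_{t*}\xi=\xi\cdot\Phi_t^*[\Sigma_t]$ holds in cohomology for $t\neq0$, hence also for $t=0$. Let $B$ be a curve in $M$, and let $\xi$ be the class in $W$ of the ruled surface over $B$. Then $\phi_*\xi=0$, so $\xi\cdot c_1(N)=0$. Intersecting with $L$ gives $N\cdot B=0$. Every curve in $\Sing Y$ is the image of such a $B$.

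We turn to (B), which is clear at smooth points. Let $y$ be singular and let $\omega$ be as in Proposition \ref{form}. By Lemma \ref{descent}, $\omega$ has constant corank $r$ on $F$, and there are $r$ classes in $\mathbb H^0([T_W\to\Omega^1_W])$ which span the cokernel at each point of $F$. These classes define an extension
$$0\to T_W\to\sE\to\hol^r\to0$$
and a map $\sE\to\Omega^1_W$ which extends $\omega$ and is surjective near $F$.

The kernel of this map is a vector bundle of rank $r$. At $x\in F$ its fibre contains $\ker\omega(x)$, hence equals it. So this bundle is trivial on the lines in $F$. By Lemma \ref{descent} with $\sA^{-1}=0$, it is trivial near $F$. Let $\Lambda\subset H^0(\sE)$ be the $\CC$-span of a frame. Evaluation identifies $\Lambda$ with $\ker\omega(x)$ for every $x\in F$.

We claim that $d\pi$ is injective on $\ker\omega(x)$, with image independent of $x$. Let $0\neq v\in\Lambda$, and let $\bar F$ be the scheme-theoretic fibre over $y$. The image of $v$ in $\hol^r$ consists of functions from $Y$ which vanish at $y$. Thus $v|_{\bar F}$ is a section of $T_W|_{\bar F}$.

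Embed $(Y,y)$ in $(\CC^l,0)$. Since $H^1(\hol_W)=0$, the map $d\pi:T_W\to\hol^l$ extends to $\sE$. Its value on $v$ again consists of functions from $Y$. So $d\pi(v)$ is a constant vector on $\bar F$.

Suppose this vector is zero. Then $v$ kills the equations of $\bar F$, so it is a vector field on $\bar F$. The Atiyah class of $L$ in $\operatorname{Ext}^1(T_W,\hol_W)$ lifts to $\operatorname{Ext}^1(\sE,\hol_W)$, because $H^2(\hol_W)=0$. Its contraction with $v$ lies in $H^1(\hol_W)=0$. Restricting to $\bar F$, we see that $v$ lifts to $L|_{\bar F}$. The flow of $v$ is then linear in a projective embedding of $\bar F$, and has a fixed point by Borel's theorem. But $v$ vanishes nowhere on $F$. This contradiction proves the claim.

Choose a linear map $s:\CC^l\to\CC^r$ which is bijective on $d\pi(\ker\omega)$. Along $F$ the map $s\pi$ is a submersion, and the tangent spaces to its fibres are complementary to $\ker\omega$. So near $F$ the form $\omega$ is symplectic on the fibres of $s\pi$.

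The $\omega$-orthogonal complement of the relative tangent bundle gives holomorphic lifts to $W$ of the fields $\partial/\partial s_1,\dots,\partial/\partial s_r$. They descend to $Y$, since $\pi_*\hol_W=\hol_Y$. Composing their flows identifies $\pi$, near $F$, with the product of a polydisc and
$$W'=(s\pi)^{-1}(0)\to Y'=Y\cap s^{-1}(0).$$
The germ $Y'$ is a normal complete intersection because $Y$ is one, and $\omega|_{W'}$ is symplectic. \qed

\section{Applications}

\subsection{Finiteness, and the case of threefolds}

\begin{corollary}
Suppose that $N$ is not numerically trivial on any subvariety of codimension $2$ of $X$; this holds if $n\geq3$ and $N$ or $N^{-1}$ is ample. Then $W\to X$ is a smooth iterated univariate covering of normal type.
\end{corollary}

\begin{proof}
Since $Y\to X$ is finite, (C1) and (C3) show that $\phi$ is finite. Now apply (A).
\end{proof}

\begin{corollary}
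If $n=3$, then $\Sing Y$ is a disjoint union of smooth curves $S$. Along each of them $Y$ is a locally trivial family of Du Val singularities, and
$$K_Y\cdot S=2g(S)-2,\qquad N\cdot S=0 .$$
\end{corollary}

\begin{proof}
Here $Y^\circ=Y$, so this follows from Lemma \ref{product} and (C3).
\end{proof}

When $K_W$ is trivial these curves are elliptic, in agreement with \cite{Wi}.

\subsection{Fourfolds with symplectic points}\label{fourfolds}

The bound $4$ in (C1) is sharp, and ``symplectic'' cannot be replaced by ``Du Val'' in (B).

\begin{proposition}
For every $k\geq2$ there is a 1-parameter deformation to hypersurface embedding with $n=4$ and $m=1$ such that $X=Y$ has four points of type \eqref{Xk}.
\end{proposition}

\begin{proof}
Let $B$ be the double covering of $\PP^1\times\PP^1\times\mathbb A^1_q$ given by
$$\zeta^2=u_0u_1x_0x_1+q\,(u_0+u_1)^2(x_0^2+x_1^2).$$
Its fibre $S$ over $q=0$ has four nodes, and $B$ is smooth along $S$. We restrict $B$ to a Zariski neighbourhood of $q=0$ over which the other fibres are smooth.

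The double covering $\rho:B'\to B$ given by $q=\lambda^2$ has four ordinary double points. Each lies on exactly one of the smooth surfaces
$$\ell_i=\{x_i=0,\ \zeta=\lambda(u_0+u_1)x_{1-i}\},\qquad i=0,1 .$$
So $\hol(\ell_1-\ell_0)$ is Cohen--Macaulay, and $\sV=\rho_*\hol(\ell_1-\ell_0)$ is a vector bundle of rank $2$. Its determinant is trivial, since the divisors $\rho_*\ell_i=\{x_i=0\}$ are linearly equivalent.

Multiplication by $\lambda$ is a traceless endomorphism $\varphi$ of $\sV$ with $\varphi^2=q$. At a node of $S$ it is the standard matrix factorization, so its three entries are local coordinates on $B$. Elsewhere $dq\neq0$. Therefore $\varphi$ defines a smooth equivariant map from the $SL_2$-frame bundle of $\sV$ to $\mathfrak{sl}_2$. In a frame,
$$\psi(v):=\det(v,\varphi v)=a^2x+2aby+b^2z,\qquad v=(a,b),\quad xz-y^2=-q.$$

In the bundle of lines in $\sV\oplus\hol$, with coordinates $(v:u)$, consider for a general constant $c$ the hypersurfaces
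$$\Sigma_t:\quad\psi(v)=(cq^k+t^{2k})u^2 .$$
They are smooth where $v\neq0$ and $q=0$. Blow up the ideal $(\psi,u^2)$; this does not change the $\Sigma_t$, and the new ambient space is smooth along them. Then resolve and compactify to a projective manifold $Z\to\PP^1_q$ on which $h=\psi/(q^ku^2)$ is a morphism to $\PP^1$ outside $q=0$. There $\Sigma_t$ extends as $h=c+t^{2k}q^{-k}$, and $\Sigma_0$ is smooth by generic smoothness. We keep the component of this family which meets $q=0$. Its special fibre is singular exactly along the zero section over $S$.

Where $u\neq0$ and $q$ is near $0$, the family becomes on the frame bundle a smooth pull-back of an $SL_2$-equivariant family in $\CC^5$. After rescaling, the latter is
$$a^2x+2aby+b^2z+(xz-y^2)^k=t^{2k}.$$
By \cite{LNSS}, this $\CC^5$ is the locus where all basic invariants but the last vanish, in the Slodowy slice to the orbit $[2k-2,1,1]$ of $\mathfrak{sp}_{2k}$. The left hand side is the last invariant, and $SL_2$ acts through the centralizer of the $\mathfrak{sl}_2$-triple. Restrict Grothendieck's simultaneous resolution \cite{Sl} to a line in the Cartan subalgebra on which the other invariants vanish. This gives an equivariant projective simultaneous resolution, which is an isomorphism for $t\neq0$.

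By equivariance it descends from the frame bundle. It is an isomorphism outside the compact surface $S$, so it extends to a projective simultaneous resolution $\sW\to\Sigma\subset Z\times T$. At the four nodes of $S$ the germ of $X=\Sigma_0$ is \eqref{Xk}.
\end{proof}

\subsection{Coverings which are not normally induced}\label{induced}

Let $X$ be a smooth projective curve of genus at least $2$, with canonical bundle $K$. Take $b\in H^0(K^2)$ with simple zeros, and let $W=\{w^2=b\}\subset K$. By Serre duality there is $e\in H^1(K^{-1})$ with $be\neq0$ in $H^1(K)$.

Consider $\Sigma=\{y^2=t^2b\}\subset K\times T$, with projection $\rho:\Sigma\to X\times T$. As $\rho_*\hol_\Sigma=\hol\oplus K^{-1}$, the exponential of $e$ defines a line bundle $\sL$ on $\Sigma$. It embeds $\Sigma$ in the $\PP^1$-bundle $\sZ=\PP(\rho_*\sL)$ of quotients. Setting $y=tw$, we obtain a 1-parameter deformation to hypersurface embedding $W\times T\to\sZ$, with $K_W$ ample.

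Here $Z=\PP(\sE)$ for an extension $0\to K^{-1}\to\sE\to\hol\to0$ of class $e$, and $X$ is the section given by the quotient $\hol$. Thus $N=K$ and $H^0(Z,\hol(2X))=H^0(X,S^2\sE\otimes K^2)$. The map $S^2\sE\otimes K^2\to K^2$ factors through an extension of $K^2$ by $K$ of class $2e$. Since $be\neq0$, the section $b$ does not extend to $Z$.

Any equation $w^2+a_1w+a_2$ for $W\to X$ has discriminant a nonzero constant multiple of $b$. So its coefficients cannot both extend to $Z$: the covering is of normal type, but it is not normally induced. Products with canonically polarized manifolds give such examples in every dimension.

\end{document}
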